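# Commutators and Traces on Noncommutative Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

Rieffel's Heisenberg manifolds [R] belong to a family of deformations $C_r^*(\widehat G/\Gamma,\rho)$ of compact homogeneous spaces, introduced by Landstad and Raeburn in [LR2]. Abadie found the traces of the Heisenberg manifolds in [A], and Landstad treated the whole family in [L, Theorems 2.7 and 3.3]. He proved that (1) the center is a copy of $C(G/G_\rho^0)$ for an explicit closed subgroup $G_\rho^0$, and (2) an equivariant, tracial conditional expectation onto the center matches the probability measures on $G/G_\rho^0$ with the normalised traces. We give a short proof of both statements under the same hypotheses.

The proof in [L] starts from the description of the center and the invariance of traces supplied by [LR2, Lemmas 4.12, 4.14 and Theorem 4.15]. It then trivialises a cocycle, builds a unitary to compare two $C^*$-norms, and checks the trace property on an integral formula. Traces can now also be approached through groupoids [N], [AS], but that theory needs second countability and disintegration theorems, and it leaves the center to be identified.

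Our argument rests on one identity, Lemma 2.1: in the relevant degrees, reversing the order of two factors only translates their product. It follows that the kernel of the expectation is the closed span of the commutators, and both the center and the traces can be read off from this. The isomorphism in (1) comes from moving a single character of the center by $G$, so it is a homomorphism of $C^*$-algebras from the outset. From the earlier papers we use only the construction of the algebra.

Several ingredients have precedents. The group $G_\rho$ is from [LR2]. The expectation, the group $G_\rho^0$ and the calculation in Lemma 3.1 are from [L]. Lemma 2.1 is a pointwise version of a change of variables in the proof of [L, Lemma 3.2]. Lemma 2.2 replaces [LR2, Lemmas 4.12 and 4.14], using partitions of unity in a way familiar from crossed products. The model for the whole argument is the well-known case of noncommutative tori, see [ALRS, Proposition 4.6]. References to [LR1-2] follow the accounts in [L] and [Li].

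## 1. Preliminaries.

Let $G$ be a locally compact group, $K$ a compact abelian subgroup, $\Gamma$ a closed subgroup and $\rho:\widehat K\to G$ a homomorphism. Put $B_y(s)=y\rho(s)y^{-1}\rho(-s)$. The hypotheses of [L] are:

*(S1) $\rho(\widehat K)$ commutes with $K$.*

*(S2) If $y\in\Gamma$, then $y$ commutes with $K$, $B_y$ takes values in $K$, and $\langle B_y(s),t\rangle=\langle B_y(t),s\rangle$ for $s,t\in\widehat K$.*

*(S3) $\Gamma$ is cocompact and meets $K$ trivially.*

The elements $y\in G$ with the three properties in (S2) form a closed subgroup containing $\Gamma$, $K$ and $\rho(\widehat K)$. On this subgroup $B_y(s)$ is a homomorphism in each variable, as one sees from $y\rho(s)y^{-1}=B_y(s)\rho(s)$.

Let $S=\{s\in\widehat K\mid\rho(2s)\in K\Gamma\}$, and let $K_\rho\subset K$ be its annihilator. We identify the characters of $S$ with the cosets of $K_\rho$ in $K$. Homomorphisms $\widetilde\theta:S\to K$ and $\theta:\widehat K\to K/K_\rho$ are defined by
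$$\rho(2s)\in\widetilde\theta(s)\Gamma,\qquad\langle\theta(t),s\rangle=\langle\widetilde\theta(s),t\rangle\qquad(s\in S,\ t\in\widehat K).\tag{1.1}$$
Then $Y=\{\rho(-2t)k\mid t\in\widehat K,\ k\in\theta(t)\}$ is an abelian group containing $K_\rho$. We write $G_\rho$ for the closure of $Y\Gamma$.

**Lemma 1.1.** *(a) $G_\rho$ is a group, $K_\rho\Gamma$ is a closed normal subgroup, and $Q=G_\rho/K_\rho\Gamma$ is a compact group in which $Y$ has dense image.*

*(b) For $y\in G_\rho$ the map $s\mapsto\langle B_y(s),s\rangle$ is a character $B(y)$ of $S$, and*
$$G_\rho^0=\{yk^{-1}\mid y\in G_\rho,\ k\in B(y)\}$$
*is a closed cocompact subgroup of $G$ which contains $K_\rho$ and commutes with $K$.*

**Proof.** (a) Let $\gamma\in\Gamma$ and $s\in S$. Since $\rho(2s)\in K\Gamma$, the commutator $B_\gamma(2s)$ lies in $\Gamma\cap K=\{e\}$. So $\langle B_\gamma(2t),s\rangle=\langle B_\gamma(2s),t\rangle=1$ for all $t\in\widehat K$, which means that $B_\gamma(2t)\in K_\rho$. Hence $Y$ normalises the closed subgroup $K_\rho\Gamma$. Therefore $Y\Gamma$ and its closure are groups normalising $K_\rho\Gamma$. The quotient $Q$ is compact because $G_\rho/\Gamma$ is closed in $G/\Gamma$.

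(b) For $s\in S$ the element $\rho(2s)$ commutes with $Y$ and, as just seen, with $\Gamma$. So for $y\in G_\rho$ and $s,t\in S$,
$$\langle B_y(s),t\rangle\langle B_y(t),s\rangle=\langle B_y(2s),t\rangle=1.$$
Thus $B(y)$ is a character. The map $B:G_\rho\to K/K_\rho$ is a continuous homomorphism, and $K$ is compact and commutes with $G_\rho$, so $G_\rho^0$ is a closed subgroup commuting with $K$. Finally $K_\rho\subset G_\rho^0$ and $\Gamma\subset KG_\rho^0$. $\square$

Functions on coset spaces are viewed as functions on $G$, with translations $\alpha_yf(x)=f(y^{-1}x)$ and $\beta_yf(x)=f(xy)$. We say that $f$ has *degree* $s\in\widehat K$ if $\beta_kf=\langle k,s\rangle f$ for all $k\in K$. Let $A_s$ consist of the functions of degree $s$ in $C(G/\Gamma)$, with the supremum norm. The $\ell^1$-direct sum of the $A_s$ is a Banach $^*$-algebra under
$$f\ast g(x)=f(x\rho(t))\,g(x\rho(-s)),\qquad f^*=\overline f\qquad(f\in A_s,\ g\in A_t).\tag{1.2}$$
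It has a faithful $^*$-representation $\mu$ on $L^2(G)$ given by
$$\mu(f)P_t=L_{\rho(t)}M(f)L_{\rho(-s-t)}P_t\qquad(f\in A_s).\tag{1.3}$$
Here $L$ is the left regular representation, $P_t=\int_K\overline{\langle k,t\rangle}L_k\,dk$ and $M(f)\xi(x)=f(x^{-1})\xi(x)$. For this construction see [LR1, Proposition 5.2] and [LR2, Proposition 1.3 and Theorem 4.3], or [Li, Section 2].

By definition $A=C_r^*(\widehat G/\Gamma,\rho)$ is the norm closure of the range of $\mu$, and we identify $f$ with $\mu(f)$. Pointwise products are written with a dot. On $A_0=C(G/K\Gamma)$ the two products agree, and
$$\overline f\ast f(x)=|f(x\rho(s))|^2\qquad(f\in A_s).\tag{1.4}$$
Since $\mu$ is isometric on the $C^*$-algebra $A_0$, (1.4) shows that it is isometric on every $A_s$. Let $D$ be the $C^*$-subalgebra of $A$ densely spanned by the $A_s$ with $s\in S$.

**Lemma 1.2.** *Left translation extends to an action $\alpha$ of $G$ on $A$. Right translation extends to strongly continuous actions $\beta$ of $K$ on $A$ and of $Q$ on $D$, both commuting with $\alpha$. The spectral subspaces for the action of $K$ are the $A_s$.*

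**Proof.** By (1.3), the right regular representation implements $\alpha$. Let $f\in A_s$, and suppose either that $y\in K$, or that $y\in G_\rho$ and $s\in S$. Then $\beta_yf\in A_s$, in the second case because $f$ is invariant under the normal subgroup $K_\rho\Gamma$. Conjugating (1.3) by $L_y$ replaces $M(f)$ by $M(\beta_yf)$ and introduces the scalar
$$\langle B_y(t),s+t\rangle\langle B_y(-s-t),t\rangle=1.$$
So $L_y$ implements $\beta_y$. The map $y\mapsto\beta_yf$ is norm continuous since $G/\Gamma$ is compact. The spectral projection for $s$ maps the dense subspace $\sum_tA_t$ onto the closed subspace $A_s$, so its range is $A_s$. $\square$

We use two standard facts about a strongly continuous action of a compact abelian group on a $C^*$-algebra: the spectral subspaces have dense span, and averaging is a faithful conditional expectation onto the fixed points.

## 2. Commutators in $C_r^*(\widehat G/\Gamma,\rho)$.

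Averaging over $K_\rho$ fixes $A_s$ for $s\in S$ and annihilates the other $A_s$, so its range is $D$. A second average gives the map of [L, (3.1)],
$$E(a)=\int_Q\beta_y\Big(\int_{K_\rho}\beta_k(a)\,dk\Big)\,dy .$$
It commutes with $\alpha$ and is a faithful conditional expectation of $A$ onto the algebra $Z$ of $Q$-fixed points in $D$.

**Lemma 2.1.** *Let $f\in A_s$ and $g\in A_t$ with $s+t\in S$, and let $y=\rho(-2t)k$ with $k\in\theta(t)$. Then*
$$g\ast f=\beta_y(f\ast g).$$

**Proof.** Put $r=s+t$. By (1.1) we have $\rho(-2r)\in\widetilde\theta(r)^{-1}\Gamma$ and $\langle k,r\rangle=\langle\widetilde\theta(r),t\rangle$. Hence
$$f\ast g(xy)=\langle k,r\rangle\,f(x\rho(-t))\,g(x\rho(s)\rho(-2r))=f(x\rho(-t))\,g(x\rho(s))=g\ast f(x).\qquad\square$$

**Lemma 2.2.** *Let $f\in A_r$.*

*(a) If $r\notin S$, then $f$ is a finite sum of commutators.*

*(b) If $r\in S$ and $y\in Y$, then $f-\beta_yf$ is a finite sum of commutators.*

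**Proof.** (a) For $h\in A_0$ put $h'(x)=h(x\rho(r))-h(x\rho(-r))$. This function is in $A_0$ because $\rho(r)$ normalises $K\Gamma$, and (1.2) gives $[h,g]=h'\cdot g$ for $g\in A_r$. As $r\notin S$, the cosets $x\rho(r)K\Gamma$ and $x\rho(-r)K\Gamma$ are distinct for every $x$, so the functions $h'$ have no common zero. By compactness there are finitely many $h_i,\varphi_i\in A_0$ with $\sum h_i'\cdot\varphi_i=1$. Then $f=\sum[h_i,\varphi_i\cdot f]$.

(b) Write $y=\rho(-2t)k$ with $k\in\theta(t)$. The functions in $A_t$ have no common zero. Indeed, given $x\in G$, the map $l\mapsto xl\Gamma$ embeds $K$ in $G/\Gamma$, so Tietze's theorem gives $v\in C(G/\Gamma)$ with $v(xl)=\langle l,t\rangle$ for $l\in K$. The function $\int_K\overline{\langle l,t\rangle}\beta_lv\,dl$ is then in $A_t$ and equals $1$ at $x$.

By compactness and normalisation there are finitely many $u_i\in A_t$ with $\sum|u_i|^2=1$. Then $\sum\overline u_i\ast u_i=1$ by (1.4). Applying Lemma 2.1 to $f\ast\overline u_i\in A_{r-t}$ and $u_i\in A_t$, we get
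$$\sum_i[f\ast\overline u_i,\,u_i]=\sum_i\big(f\ast\overline u_i\ast u_i-\beta_y(f\ast\overline u_i\ast u_i)\big)=f-\beta_yf.\qquad\square$$

**Proposition 2.3.** *The kernel of $E$ is the closed linear span $\mathcal C$ of the commutators in $A$. The range $Z$ of $E$ is the center of $A$.*

**Proof.** Let $f\in A_s$ and $g\in A_t$. If $s+t\notin S$, then $E$ annihilates both $f\ast g$ and $g\ast f$. If $s+t\in S$, then $E(f\ast g)=E(g\ast f)$ by Lemma 2.1. So $\mathcal C\subset\ker E$.

For the other inclusion it suffices to show that $f-E(f)\in\mathcal C$ for $f\in A_r$. If $r\notin S$, this is Lemma 2.2(a). If $r\in S$, then Lemma 2.2(b) and continuity give $f-\beta_yf\in\mathcal C$ for all $y\in Q$, and we integrate over $Q$.

Now let $z\in Z$, $a\in A$ and $b=za-az$. Since $E$ vanishes on commutators,
$$E(b^*b)=E(ab^*z)-E(b^*az)=E(ab^*-b^*a)\,z=0.$$
So $b=0$, and $z$ is central. Conversely, let $z$ be central. Then $w=z-E(z)$ is central and lies in $\mathcal C$. A central element times a commutator is again a commutator, so $w^*w\in\mathcal C=\ker E$. Hence $w=0$ and $z\in Z$. $\square$

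## 3. The spectrum of the center and the traces.

For $z\in Z$ and $k\in K$ the element $\beta_k(z)$ is again central, so $K$ acts on $Z$. By the definition of $Z$, the spectral subspace $Z_s=Z\cap A_s$ consists of the functions of degree $s$ in $C(G/G_\rho)$. The group $K$ also acts on $C(G/G_\rho^0)$ by right translation, and we call the spectral subspaces $W_s$.

**Lemma 3.1.** *The translation $\beta_{\rho(s)}$ maps $Z_s$ bijectively onto $W_s$.*

**Proof.** Both spaces are zero if $s\notin S$, since $K_\rho\subset G_\rho\cap G_\rho^0$. Let $s\in S$, and let $f$ be any continuous function of degree $s$ on $G$. For $y\in G_\rho$ and $k\in B(y)$,
$$f(xyk^{-1}\rho(s))=\overline{\langle k,s\rangle}\,\langle B_y(s),s\rangle\,f(x\rho(s)y)=f(x\rho(s)y).$$
So $\beta_{\rho(s)}f$ is right $G_\rho^0$-invariant exactly when $f$ is right $G_\rho$-invariant. $\square$

**Theorem 3.2.** *There is an $\alpha$-equivariant $^*$-isomorphism $\Phi$ of the center of $C_r^*(\widehat G/\Gamma,\rho)$ onto $C(G/G_\rho^0)$. For suitable constants $c(s)\in\mathbf T$ it satisfies*
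$$\Phi(f)(x)=c(s)\,f(x\rho(s))\qquad(f\in Z_s).\tag{3.1}$$

**Proof.** Evaluation at $e$ is a character of the unital $C^*$-subalgebra $Z_0$ of $Z$. Since $Z$ is commutative, it extends to a character $\chi$ of $Z$. Define
$$\Phi(z)(x)=\chi(\alpha_{x^{-1}}(z)).$$
This is an $\alpha$-equivariant $^*$-homomorphism from $Z$ to the bounded functions on $G$.

For $f\in Z_s$, (1.4) gives
$$|\chi(f)|^2=\chi(\overline f\ast f)=|f(\rho(s))|^2.$$
Two linear functionals with the same modulus differ by a factor in $\mathbf T$. Thus $\chi(f)=c(s)f(\rho(s))$ on $Z_s$, and (3.1) follows.

By Lemma 3.1, $\Phi$ maps each $Z_s$ bijectively onto $W_s$. Its range is closed, and therefore equals $C(G/G_\rho^0)$. It also follows that $\Phi$ intertwines the actions of $K$. Its kernel is then $K$-invariant, so it is the closed span of the spaces $Z_s\cap\ker\Phi=\{0\}$. $\square$

We can now give the description of the traces found in [L, Theorem 3.3]. Measures are Radon measures, regarded as functionals.

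**Theorem 3.3.** *The map $E^0=\Phi\circ E$ is a faithful conditional expectation of $C_r^*(\widehat G/\Gamma,\rho)$ onto its center, identified with $C(G/G_\rho^0)$. It commutes with every $\alpha_x$, and $E^0(ab)=E^0(ba)$ for all $a,b$. The assignment $\nu\mapsto\nu\circ E^0$ is a bijection from the probability measures on $G/G_\rho^0$ onto the normalised traces, under which the faithful measures correspond exactly to the faithful traces.*

**Proof.** The statements about $E^0$ follow from the construction of $E$, Proposition 2.3 and Theorem 3.2. A state $\tau$ is a trace precisely when it vanishes on $\mathcal C=\ker E$, that is, when $\tau=\tau\circ E$. So the normalised traces are the functionals $\nu\circ E^0$ with $\nu$ a state of $C(G/G_\rho^0)$, and $\nu=\tau\circ\Phi^{-1}$ is determined by $\tau$. This formula shows that $\nu$ is faithful if $\tau$ is. The converse holds because $E^0$ is faithful. $\square$

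**Remark 3.4.** In [L] the map $\Phi$ is defined by (3.1) with a prescribed function $c'$ in place of $c$. It is any $\mathbf T$-valued solution of
$$c'(s)c'(t)=\langle\theta(t),s\rangle\,c'(s+t)\tag{3.2}$$
on $K_0^\perp=\{s\in S\mid\langle\theta(s),t\rangle=\langle\theta(t),s\rangle\text{ for all }t\in S\}$. We check that each of these maps arises from some $\chi$, so that Theorems 3.2 and 3.3 apply to it.

Let $S_0=\{s\in S\mid Z_s\ne0\}$. If $f\in Z_s$ with $s\in S_0$, invariance under $Y$ gives $f(x\rho(2t))=\langle\theta(t),s\rangle f(x)$. For $t\in S$ the left side also equals $\langle\theta(s),t\rangle f(x)$ by (1.1). Hence $S_0\subset K_0^\perp$.

Given $s,t\in S_0$, translate and scale to find $f\in Z_s$ and $g\in Z_t$ with $f(\rho(s))=g(\rho(t))=1$. Then
$$f\ast g(\rho(s+t))=f(\rho(s+2t))=\langle\theta(t),s\rangle.$$
So $s+t\in S_0$, and $S_0$ is a group because $Z_{-s}=Z_s^*$. The equation $\chi(f)\chi(g)=\chi(f\ast g)$ now says that $c$ solves (3.2) on $S_0$. Therefore $c'/c$ is a character of $S_0$, and equals $\langle k,\cdot\rangle$ for some $k\in K$. Replacing $\chi$ by $\chi\circ\beta_k$ changes $c$ into $c'$.

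## 4. The Heisenberg manifolds.

We end with the two examples of [L, Section 5]. Let $G=\mathbf R^2\times\mathbf T$ with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,zz'e^{2\pi iyx'}).$$
Take $K=\{(0,0)\}\times\mathbf T$, $\Gamma=\mathbf Z^2\times\{1\}$ and $\rho(s)=(s\lambda,s\kappa,e^{\pi is^2\lambda\kappa})$ for $s\in\mathbf Z$, where $\lambda,\kappa\in\mathbf R$.

If $\lambda$ or $\kappa$ is irrational, then $S=\{0\}$, $K_\rho=K$ and $G_\rho^0=G_\rho$. The traces correspond to the probability measures on the quotient of $\mathbf R^2/\mathbf Z^2$ by the closed subgroup generated by $(2\lambda,2\kappa)$, in agreement with [A, Corollary 3.11].

If $\lambda=\kappa=\frac12$, then $S=\mathbf Z$ and $\theta(t)=(-1)^t$, so $Y\subset\Gamma=G_\rho$. Lemma 2.1 then says that $A$ is commutative. Theorem 3.2 identifies its spectrum with $G/G_\rho^0$, where $G_\rho^0=\{(m,n,(-1)^{m+n})\mid m,n\in\mathbf Z\}$ differs from $G_\rho$.
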